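\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem*{Rem*}{\textsc{Remark}}
\newcommand{\e}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\overline{\mathbb{H}}{}^{2}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Gc}{G^{\rm cl}}
\newcommand{\Gw}{\widetilde{G}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{Poles of Painlev\'e-I Transcendents as Borel Sums.\\ The Exact Bohr-Sommerfeld-Boutroux Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

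\begin{abstract}
Masoero approximated the poles of the int\'egrale tritronqu\'ee by the solutions of a pair of Bohr-Sommerfeld conditions for the cubic oscillator. We prove that this approximation, continued to all orders, is exact: every pole, the smallest included, is the Borel sum of an explicit series, and also the sum of an explicit convergent series. Each real pole lies between any two consecutive partial sums of its WKB series. For an arbitrary solution of Painlev\'e-I, every pole is the Borel sum of an expansion around a Boutroux curve. The expansion around the complex Bohr-Sommerfeld solution is exact for all poles with non-real periods except at most one, and this exception can occur.
\end{abstract}

\section{Introduction}

We look for exact formulas for the poles of the solutions of the first Painlev\'e equation (P-I)
\begin{equation*}
y''=6y^2-z ,
\end{equation*}
and first of all for those of Boutroux's \textit{int\'egrale tritronqu\'ee} \cite{Bou}, the solution with $y\sim-\sqrt{z/6}$ in $|\arg z|<\frac{4\pi}{5}$.

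Masoero \cite{Ma} proved that $a$ is a pole of a solution $y$ if and only if, for some $b$, the oscillator
\begin{equation}\label{eq:schr}
\psi''=V\psi ,\qquad V(\lambda)=4\lambda^3-2a\lambda-28b ,
\end{equation}
has the Stokes multipliers of $y$. For the tritronqu\'ee he showed that, in the WKB approximation, this condition becomes the \textit{Bohr-Sommerfeld-Boutroux} (B-S-B) system. With closed cycles, as in \cite{Mb}, it reads
\begin{equation}\label{eq:bsb}
\oint_{\gamma_1}\sqrt{V}\,d\lambda=i\pi(2n-1),\qquad
\oint_{\gamma_2}\sqrt{V}\,d\lambda=i\pi(2m-1),\qquad n,m\geq1 .
\end{equation}

The published results that relate (\ref{eq:bsb}) to the true poles are, to our knowledge, asymptotic. If $n\to\infty$ with $\frac{2n-1}{2m-1}$ fixed and $\frac15<\alpha<\frac65$, there is eventually exactly one pole within distance $n^{-\alpha}$ of the B-S-B value \cite{Mb}. The real poles have an asymptotic expansion to all orders \cite{LJL}. Other asymptotic descriptions are in \cite{KK,CCH}. The poles were labelled by pairs of integers in \cite{Mc}, the sector $|\arg z|<\frac{4\pi}{5}$ was proved to be pole-free in \cite{CHT}, and the first poles were computed numerically to high precision in \cite{CD}.

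Adding the higher WKB corrections to (\ref{eq:bsb}) and solving order by order, one gets a formal series $a_0+a_2\hbar^2+a_4\hbar^4+\dots$. Here $(a_0,b_0)$ solves (\ref{eq:bsb}), and each $a_{2k}$ is a universal rational function of $(a_0,b_0)$, for instance
\begin{equation*}
a_2=-\frac{63\,b_0}{4(a_0^3-2646\,b_0^2)} .
\end{equation*}
The problem has no small parameter, so the relevant value is $\hbar=1$.

Our first main result, Theorem \ref{thm:tri}, is that the poles of the tritronqu\'ee are exactly the numbers
\begin{equation*}
a_{n,m}=a_0+\int_0^\infty e^{-\xi}\Big(\sum_{k\geq1}a_{2k}\frac{\xi^{2k-1}}{(2k-1)!}\Big)d\xi ,\qquad n,m\geq1 ,
\end{equation*}
where the sum is continued analytically along the positive axis. There is no error term and no restriction on $n,m$. For the real poles we prove that the series is of Stieltjes type (Theorem \ref{thm:real}). Hence the error of any truncation is smaller than the first omitted term. This explains the accuracy that was observed numerically in \cite{Ma} for poles close to the origin.

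Our second main result, Theorem \ref{thm:all}, concerns all solutions of P-I. Every pole of every solution is the Borel sum of a WKB series centred at a curve with imaginary periods. It is also natural to centre the series at the solution of the complex Bohr-Sommerfeld conditions of the pole itself. Among the poles with non-real periods, this series fails for at most one pole of each solution, and we give an example in which it does fail.

Exact WKB analysis \cite{Vor,GMN,IN,All,Nik,BM} treats the direct problem: for a given potential and small $\hbar$, cross ratios of asymptotic values are Borel sums of Voros symbols. We need the inverse problem, and we need it at $\hbar=1$. The global information comes from Thurston's grafting construction, in the form proved by Gupta and Mj \cite{GM}. The labelling of the poles is an immediate consequence of their theorem and we do not claim it as new. We use it to continue the inverse monodromy map to a half-plane in $1/\hbar$. The summation then follows the classical Cauchy-Heine method of Ramis and Sibuya.

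The plan is the following. Section 2 labels the poles and continues the inverse monodromy map. Section 3 defines the formal series, and Section 4 sums it. Section 5 treats the tritronqu\'ee and Section 6 the general solution. Two technical lemmas are proved in Appendices A and B.

\section{Poles and Their Labels}

We identify $V$ with $(a,b)\in\bC^2$. We write $\bH$ for the open upper half-plane and $e^x=(e^{x_1},e^{x_2})$ for $x\in\bC^2$. For $s$ on the Riemann surface of the logarithm we put
\begin{equation*}
s\cdot(a,b)=(s^{4/5}a,\,s^{6/5}b),\qquad \cR V=e^{i\pi}\cdot V .
\end{equation*}
Multiplying the variable $\lambda$ by $s^{2/5}$ turns $\psi''=s^2V\psi$ into the oscillator with potential $s\cdot V$.

\subsection{Stokes Multipliers}

For $k\in\bZ$ let $\psi_k$ be the solution of (\ref{eq:schr}) with
\begin{equation}\label{eq:psik}
\psi_k\sim\lambda^{-3/4}\exp\Big(-(-1)^k\big(\tfrac45\lambda^{5/2}-a\lambda^{1/2}\big)\Big),\qquad
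\Big|\arg\lambda-\frac{2\pi k}{5}\Big|<\frac{3\pi}{5}.
\end{equation}
It is entire in $(\lambda,a,b)$. The asymptotics is uniform in closed subsectors and locally uniform in $(a,b)$, and it may be differentiated in $\lambda$ \cite{Sib}. We have $\psi_{k+5}=i\psi_k$. We normalize the Stokes multipliers by $\psi_{k+1}=\psi_{k-1}+\sigma_k\psi_k$. Then
\begin{equation}\label{eq:quad}
1+\sigma_k\sigma_{k+1}=-i\sigma_{k+3},\qquad k\in\bZ_5 .
\end{equation}

\begin{Thm}[Masoero, Kapaev]\label{thm:mas}
Each solution $y$ of P-I has Stokes multipliers $(\sigma_k)$ such that $(a,b)\mapsto a$ is a bijection from the potentials with these multipliers onto the poles of $y$. The number $b$ is the coefficient of $(z-a)^4$ in the Laurent series of $y$, and every potential arises from exactly one $y$. The tritronqu\'ee is the solution with $\sigma_{\pm2}=0$, $\sigma_0=\sigma_{\pm1}=i$.
\begin{proof}
See \cite[Section 2]{Ma} and \cite{Kap}.
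\end{proof}
\end{Thm}

Let $W_{pq}=\psi_p\psi_q'-\psi_p'\psi_q$. Regard $\bZ_5$ as the vertices of a pentagon, in counter-clockwise order. To a quadrilateral $(p,q,r,t)$ with diagonal $(p,r)$ we attach the cross ratio
\begin{equation}\label{eq:cross}
-\frac{W_{qr}W_{tp}}{W_{pq}W_{rt}}=-\frac{w_t}{w_q},
\end{equation}
where $w_l$ is the limit of $\psi_p/\psi_r$ in the direction $\frac{2\pi l}{5}$. The triangulation $\Delta_k$ has the diagonals $(k,k+2)$ and $(k,k+3)$. Their quadrilaterals are $(k,k+1,k+2,k+3)$ and $(k,k+2,k+3,k+4)$. By the recurrence for $\psi_k$, the two cross ratios are
\begin{equation*}
X^{(k)}(V)=\Big(i\sigma_{k-1},\ \frac{1}{i\sigma_{k+1}}\Big).
\end{equation*}
We write $X=X^{(0)}$. Since $\cR$ rotates the $\lambda$-plane by $\frac{2\pi}{5}$, we have $X^{(k+1)}(\cR V)=X^{(k)}(V)$. With $U_j=i\sigma_{3j+1}$, relations (\ref{eq:quad}) become
\begin{equation}\label{eq:pent}
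U_{j-1}U_{j+1}=1+U_j,\qquad\mbox{and}\qquad X^{(3j)}=(U_{j+1},1/U_j).
\end{equation}
Two consecutive non-zero $U_j$ determine the other three.

On the set $\sigma_1\sigma_{-1}\neq0$ the map $X$ is locally biholomorphic \cite{Bak}. So two continuous families of potentials over a connected space coincide if they have the same $X\in(\bC^*)^2$ and agree at one point. We call this \textit{uniqueness of lifts}.

\subsection{Grafting}

Put $x^*=(-\bar x_2,-\bar x_1)$ and, for real $x_1$,
\begin{equation*}
\mu(x)=\big(x_2+\log(1+e^{x_1}),\,-x_1\big).
\end{equation*}

\begin{Thm}[Thurston, Gupta-Mj]\label{thm:graft}
There are continuous maps $G_k:\cH\to\bC^2$, $k\in\bZ_5$, with $X^{(k)}(G_k(x))=e^x$. They induce a homeomorphism onto $\bC^2$ from the quotient of $\bZ_5\times\cH$ by the identifications
\begin{equation*}
(k,x)\sim(k+3,\mu(x)),\qquad x_1\in\bR .
\end{equation*}
In particular each $G_k$ is injective and proper. Moreover $G_{k+1}=\cR G_k$ and $\overline{G_0(x)}=G_0(x^*)$.
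\begin{proof}
This is \cite[Theorem 1.2]{GM} in degree three, written in coordinates. Take a labelled ideal hyperbolic pentagon with disjoint weighted diagonals. Insert along each diagonal a lune whose angle is the weight, and attach an infinite lune to each side. The result is a projective structure on $\bC$ whose developing map is a ratio of solutions of (\ref{eq:schr}), the vertex $l$ corresponding to the direction $\frac{2\pi l}{5}$. The cited theorem states that this construction is a homeomorphism onto the space of potentials.

Suppose that the diagonals belong to $\Delta_k$. Let $e^{\re x_1},e^{\re x_2}$ be the cross ratios of the pentagon and $\im x_1,\im x_2$ the weights. A lune of angle $\theta$ along $(p,r)$ multiplies (\ref{eq:cross}) by $e^{i\theta}$, so $X^{(k)}=e^x$. A diagonal of weight zero may be flipped, and by (\ref{eq:pent}) this gives the identifications. The last two formulas express relabelling and reflection of the pentagon.
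\end{proof}
\end{Thm}

We write $G=G_0$ and denote its first component by $a(x)$. As a continuous local inverse of $\log X$, the map $G$ is holomorphic in $\bH^2$.

\begin{Def}
We call $(k,x)$ a {\rm label} of the potential $G_k(x)$ and of the corresponding pole. We call $\im x_1$ and $\im x_2$ its {\rm weights}.
\end{Def}

Thus the labels of the poles of $y$ are the solutions of
\begin{equation}\label{eq:labels}
e^{x_1}=i\sigma_{k-1},\qquad e^{-x_2}=i\sigma_{k+1},\qquad (k,x)\in\bZ_5\times\cH .
\end{equation}
For the tritronqu\'ee, $\sigma_{k-1}\sigma_{k+1}\neq0$ only if $k=0$. This gives the following statement (cf.\ \cite{Mc}).

\begin{Cor}\label{cor:tri}
The poles of the tritronqu\'ee are the pairwise distinct numbers $a_{n,m}=a\big(i\pi(2n-1),i\pi(2m-1)\big)$, $n,m\geq1$. They satisfy $\overline{a_{n,m}}=a_{m,n}$.
\end{Cor}

\subsection{Continuation to Negative Weights}

For $x\in\bC^2$ we put $x_3=x_1+x_2$ and
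\begin{equation*}
F_1=1+e^{x_1},\qquad F_2=1+e^{x_2},\qquad F_3=1+e^{x_2}+e^{x_3}.
\end{equation*}
Let $E_l=\{x:\im x_l\leq\frac\pi2\}$ for $l=1,2,3$.

\begin{Def}
We denote by $\cU$ the open set of those $x\in\bC^2$ for which
\begin{equation*}
x\in E_1\Rightarrow\re F_1>0,\quad x\in E_2\Rightarrow\re F_2>0,\quad x\in E_2\cap E_3\Rightarrow\re F_3>0 .
\end{equation*}
\end{Def}

If $X=e^x$, then by (\ref{eq:pent}) the following are logarithms of $U_0,\dots,U_4$, with $\Log$ the principal branch:
\begin{gather*}
u_0=-x_2,\qquad u_1=x_1,\qquad u_2=x_2+\Log F_1,\\
u_3=-x_1+\Log F_3,\qquad u_4=-x_3+\Log F_2 .
\end{gather*}
For $j\in\bZ_5$, both $u_j$ and $u_{j+1}$ are defined on the set $N_j$, where
\begin{gather*}
N_0=\cU,\qquad N_1=\cU\cap E_1,\qquad N_2=\cU\cap E_1\cap E_2\cap E_3,\\
N_3=\cU\cap E_2\cap E_3,\qquad N_4=\cU\cap E_2 .
\end{gather*}
We put
\begin{equation*}
A_j=\{x\in N_j:\ \im u_j\leq0\leq\im u_{j+1}\},\qquad g_j=G_{3j}(u_{j+1},-u_j)\ \mbox{ on }A_j .
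\end{equation*}
Then $X(g_j(x))=e^x$, $A_0=\cH$ and $g_0=G$.

\begin{Lem}\label{lem:cont}
The map $G$ continues analytically along every path in $\cU$ that starts in $\bH^2$. Its value at the end point $x$ is $g_j(x)$, for some $j$ with $x\in A_j$.
\begin{proof}
See Appendix \ref{app:A}.
\end{proof}
\end{Lem}

\begin{Lem}\label{lem:domains}
\begin{itemize}
\item[(i)] $G$ extends holomorphically to the tube $\im x_1,\im x_2>-\frac\pi4$.
\item[(ii)] For $d\in\bH^2$, the function $s\mapsto G(sd)$ extends holomorphically from the real axis to the half-plane $\re s>0.31/\im(d_1+d_2)$.
\end{itemize}
\begin{proof}
(i) In the tube, $x\in E_l$ implies $\re e^{x_l}\geq0$. So the tube lies in $\cU$, and it is simply connected.

(ii) Let $s=r+it$ lie in the half-plane, with $t\geq0$. We claim that $x=sd\in\cU$. Put $d_3=d_1+d_2$. If $\im x_l=r\im d_l+t\re d_l<-\frac\pi2$, then
\begin{equation*}
\re d_l<0,\qquad t\,|\re d_l|>\tfrac\pi2,\qquad \re x_l=r\re d_l-t\im d_l<0 .
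\end{equation*}
Hence for $x\in E_l$ either $|\im x_l|\leq\frac\pi2$ and $\re e^{x_l}\geq0$, or $|e^{x_l}|<1$. This gives the first two conditions defining $\cU$. It gives the third unless $\im x_2$ and $\im x_3$ are both less than $-\frac\pi2$. In that case
\begin{equation*}
|\re x_2|\,|\re x_3|\geq r|\re d_2|\;t\im d_3>0.31\,\tfrac\pi2>(\log2)^2 .
\end{equation*}
Since $\log p\,\log(1-p)\leq(\log2)^2$ for $0<p<1$, we get $|e^{x_2}|+|e^{x_3}|<1$. The claim follows.

By Lemma \ref{lem:cont} and the monodromy theorem, $G(sd)$ extends to the part $t\geq0$ of the half-plane. For $t\leq0$ we use $G(sd)=\overline{G(\bar s\,d^*)}$.
\end{proof}
\end{Lem}

\section{Periods and Formal Series}

\subsection{Anti-Stokes Complexes}

As in \cite{Ma}, the anti-Stokes lines are the curves on which $\sqrt V\,d\lambda$ is real. We call $V$ \textit{saddle-free} if its roots are simple and no such curve joins two of them. In that case the curves issuing from the roots cut the plane into five half-planes and two strips. Each of these regions joins two of the directions $\frac{2\pi l}{5}$. The half-planes form the sides of the pentagon, and the strips form the diagonals of a triangulation, with one root in each triangle.

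Let $\mathcal C$ be the open set of saddle-free potentials with triangulation $\Delta_0$. The set of all saddle-free potentials is the disjoint union of the sets $\cR^k\mathcal C$. For $V\in\mathcal C$ let $\gamma_1$ and $\gamma_2$ be the cycles that surround a segment joining the two roots across the strips $(0,2)$ and $(0,3)$ respectively. We orient them so that
\begin{equation*}
Z_j(V)=\oint_{\gamma_j}\sqrt V\,d\lambda\in\bH .
\end{equation*}
The map $Z:\mathcal C\to\bH^2$ is biholomorphic, its inverse being given by gluing half-planes and strips \cite[Proposition 4.9]{BS}. We denote the inverse by $\Gc$.

If $x$ is purely imaginary, the two segments are Stokes lines and $\Gc(x)$ has the Boutroux graph $(320)$ of \cite{Ma}. In particular $\Gc\big(i\pi(2n-1),i\pi(2m-1)\big)$ is the solution of the B-S-B system (\ref{eq:bsb}).

The scaling law $\Gc(sx)=s\cdot\Gc(x)$ extends $\Gc$ holomorphically to the cone
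\begin{equation*}
\Gamma=\bigcup_{|\varphi|<\pi/2}e^{i\varphi}\bH^2=\Big\{-\frac\pi2<\arg x_1,\arg x_2<\frac{3\pi}2,\ |\arg x_1-\arg x_2|<\pi\Big\}.
\end{equation*}
If $\re x_1,\re x_2<0$, the arc $e^{-i\varphi}x$, $0\leq\varphi\leq\pi$, lies in $\Gamma$. Therefore
\begin{equation}\label{eq:clrot}
\Gc(x)=\cR\,\Gc(-x)\qquad\mbox{if }\re x_1,\re x_2<0 .
\end{equation}

\subsection{The Bohr-Sommerfeld-Boutroux Series}

The formal solutions of $\psi''=s^2V\psi$ are $P^{-1/2}e^{\pm\int P}$, where $P=\sum_{k\geq0}s^{1-2k}P_k$ is determined by
\begin{equation*}
P^2-\frac{P''}{2P}+\frac{3P'^2}{4P^2}=s^2V,\qquad P_0=\sqrt V,\qquad P_1=\frac{4VV''-5V'^2}{32V^{5/2}} .
\end{equation*}
Put $Z^{[k]}(V)=\big(\oint_{\gamma_1}P_k\,d\lambda,\oint_{\gamma_2}P_k\,d\lambda\big)$, so that $Z^{[0]}=Z$.

\begin{Def}
Let $d\in\bH^2$ and $c\in\bC^2$. The {\rm B-S-B series} $\widehat V_{d,c}=\sum_{l\geq0}V_l\hbar^l$, with $V_l=(a_l,b_l)$, is the unique formal solution of
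\begin{equation}\label{eq:formal}
\sum_{k\geq0}\hbar^{2k}Z^{[k]}(\widehat V_{d,c})=d+\hbar c,\qquad V_0=\Gc(d).
\end{equation}
Its {\rm Borel transform} is $B(\xi)=\sum_{l\geq0}V_{l+1}\xi^l/l!$. Suppose that $B$ converges near $0$ and continues analytically along the positive axis. The {\rm Borel sum} (at $\hbar=1$) is then $V_0+\int_0^\infty e^{-\xi}B(\xi)\,d\xi$, provided the integral converges.
\end{Def}

\begin{Lem}\label{lem:rational}
For $c=0$ the odd coefficients vanish. The coefficients $a_{2k},b_{2k}$ are universal elements of $\mathbb Q[a_0,b_0,1/D]$, where $D=a_0^3-2646\,b_0^2$. In particular
\begin{equation*}
a_2=-\frac{63\,b_0}{4D},\qquad b_2=-\frac{a_0^2}{112D}.
\end{equation*}
\begin{proof}
The series is even by uniqueness. At order $\hbar^{2k}$, equation (\ref{eq:formal}) says that $(a_{2k}\lambda+14b_{2k})V_0^{-1/2}d\lambda$ has the same periods as a form $Q(\lambda)V_0^{1/2-l}d\lambda$. Here $Q$ is a polynomial over $\mathbb Q$ in $\lambda$ and the previous coefficients. Modulo exact forms, the latter form reduces to a combination of $V_0^{-1/2}d\lambda$ and $\lambda V_0^{-1/2}d\lambda$. The reduction divides only by integers and by the discriminant $D$. For $k=1$ the form $P_1d\lambda$ is equivalent to $\frac12\lambda V_0^{-3/2}d\lambda$, and its reduction gives the stated values.
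\end{proof}
\end{Lem}

\section{Complex WKB Method and Borel Sums}

A statement holds \textit{for large $x$} in an open cone if it holds outside a bounded set in each closed subcone.

\subsection{The Inverse Problem for Large Labels}

\begin{Lem}\label{lem:wkb}
Let $s\to\infty$ along a ray with $|\arg s|<\frac\pi2$. Then, locally uniformly in $V\in\mathcal C$,
\begin{equation*}
X(s\cdot V)=\exp\big(sZ(V)+\e\big),\qquad \e\sim\sum_{k\geq1}s^{1-2k}Z^{[k]}(V).
\end{equation*}
\begin{proof}
This is known \cite{GMN,All,BM}. Since the signs matter here, we derive it in Appendix \ref{app:B}.
\end{proof}
\end{Lem}

Hence $X(\Gc(\zeta))=\exp(\zeta+\e(\zeta))$ for large $\zeta\in\Gamma$, where $\e$ is holomorphic and $\e(\zeta)=O(1/|\zeta|)$. For large $x\in\Gamma$, Cauchy's estimates show that $\zeta\mapsto x-\e(\zeta)$ is a contraction of the ball $|\zeta-x|\leq1$. Let $\zeta(x)$ be its fixed point, and put
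\begin{equation*}
\Gw(x)=\Gc(\zeta(x)).
\end{equation*}
The map $\Gw$ is holomorphic and $X(\Gw(x))=e^x$. We also define
\begin{equation*}
\iota(x)=(u_3,-u_2)=(-x_1+\Log F_3,\ -x_2-\Log F_1).
\end{equation*}

\begin{Lem}\label{lem:jump}
For large $x$ in the cone $\re x_1,\re x_2<0$ we have
\begin{equation*}
\Gw(x)=\cR\,\Gw(\iota(x)),\qquad \iota(x)=-x+O(|e^{x_1}|+|e^{x_2}|).
\end{equation*}
\begin{proof}
The estimate is clear. Let $\zeta=\zeta(x)$. By (\ref{eq:pent}), $X^{(1)}(\Gw(x))=e^{\iota(x)}$. By (\ref{eq:clrot}), the same quantity equals $X(\Gc(-\zeta))=\exp(-\zeta+\e(-\zeta))$. Both exponents are $-x+o(1)$, so they are equal. Thus $\zeta(\iota(x))=-\zeta$, and (\ref{eq:clrot}) gives the identity.
\end{proof}
\end{Lem}

The next lemma identifies the WKB quantum numbers with the labels.

\begin{Lem}\label{lem:match}
$\Gw(x)=G(x)$ for large $x\in\bH^2$.
\begin{proof}
Let $x^0=i\pi(2n-1)(1,1)$ with $n$ large. The potential $\Gw(x^0)$ has $X=(-1,-1)$, so it has the multipliers of the tritronqu\'ee. Hence $\Gw(x^0)=G(x^0+\nu)$ for some $\nu\in2\pi i\bZ^2$ with $x^0+\nu\in\bH^2$. By uniqueness of lifts it suffices to prove that $\nu=0$.

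Take $L$ much larger than $|x^0|+|\nu|$. The identity $\Gw(x)=G(x+\nu)$ persists along the segment from $x^0$ to $iL(1,1)$. It then persists near the arc $Le^{i\varphi}(1,1)$, $\frac\pi4\leq\varphi\leq\frac{5\pi}4$, with $G$ continued by Lemma \ref{lem:cont}. Indeed, on this arc $x+\nu$ lies either in $\bH^2$ or in the set $\{\re x_1,\re x_2<-1\}\subset\cU$.

Let $x=Le^{5\pi i/4}(1,1)$. At $x+\nu$ the imaginary parts of $u_1,u_2$ are negative and those of $u_3,u_4,u_0$ are positive. So $x+\nu$ belongs only to $A_2$, and
\begin{equation*}
\Gw(x)=g_2(x+\nu)=\cR\,G(\iota(x+\nu))=\cR\,G(\iota(x)-\nu).
\end{equation*}
On the other hand, $\iota(x)$ is exponentially close to the end $Le^{i\pi/4}(1,1)$ of the arc. So Lemma \ref{lem:jump} gives
\begin{equation*}
\Gw(x)=\cR\,\Gw(\iota(x))=\cR\,G(\iota(x)+\nu).
\end{equation*}
Since $G$ is injective on $\bH^2$, we conclude that $\nu=0$.
\end{proof}
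\end{Lem}

\begin{Lem}\label{lem:proper}
If $a$ and the weights are bounded along a sequence of potentials, then so is $b$.
\begin{proof}
Otherwise a subsequence has the form $s_n\cdot V^n$, with $s_n\to+\infty$ and $V^n\to V^\infty=(0,b)$, $|b|=1$. Two roots are joined by at most one geodesic of the metric $|V^\infty||d\lambda|^2$. Hence $e^{-i\varphi}\cdot V^\infty$ is saddle-free for all small $\varphi>0$. After applying a power of $\cR$, we may assume that it lies in $\mathcal C$.

Then $V^\infty=\Gc(d)$ with $d_1,d_2\in\bH\cup\bR_{<0}$, and $s_n\cdot V^n=\Gw(x^n)$ with $x^n/s_n\to d$. For $a=0$ the periods of $\sqrt V d\lambda$ are proportional to those of $d\lambda/\sqrt V$. So $d_1/d_2$ is not real, and $\im(d_1+d_2)>0$.

Consider a large $x$ in a narrow cone around $d$. We have $x\notin E_3$, and for $l=1,2$ either $x\notin E_l$ or $\re x_l<0$. So $x\in\cU$. The cone meets $\bH^2$, hence Lemmas \ref{lem:match} and \ref{lem:cont} give $\Gw(x^n)=g_j(x^n)$ with $j\in\{0,1,4\}$. In each of these cases the sum of the weights, $\im(u_{j+1}-u_j)$, is at least $\im x^n_3-\frac\pi2$. This tends to infinity, a contradiction.
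\end{proof}
\end{Lem}

\subsection{The Summation Theorem}

We write $\stir{j}{l}$ for the unsigned Stirling numbers of the first kind, defined by
\begin{equation*}
\frac{(-\log(1-\tau))^l}{l!}=\sum_{j\geq l}\stir{j}{l}\frac{\tau^j}{j!}.
\end{equation*}

\begin{Thm}\label{thm:borel}
Let $d\in\bH^2$, $c\in\bC^2$ and $\beta=\min(\im d_1,\im d_2)$.
\begin{itemize}
\item[(i)] The Borel transform $B$ of $\widehat V_{d,c}$ is holomorphic in the strip $|\im\xi|<\beta$. For large real $s$,
\begin{equation}\label{eq:laplace}
s^{-1}\cdot G(sd+c)=V_0+\int_0^\infty e^{-s\xi}B(\xi)\,d\xi .
\end{equation}
\item[(ii)] Suppose that $G(sd+c)$ extends holomorphically to $\re s>\kappa$, where $\kappa\geq0$. Then for all $\kappa'>\kappa$ and $\beta'<\beta$ we have $B(\xi)=O(e^{\kappa'\re\xi})$ in $\re\xi\geq0$, $|\im\xi|\leq\beta'$. Formula (\ref{eq:laplace}) holds for $\re s>\kappa$.
\item[(iii)] If moreover $\kappa<1$ and $\beta>\frac\pi2$, the Borel sum is also given by the convergent series
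\begin{equation}\label{eq:factorial}
V_0+\sum_{j\geq0}\frac1{(j+1)!}\Big(\sum_{l=0}^{j}\stir{j}{l}V_{l+1}\Big).
\end{equation}
\end{itemize}
\begin{proof}
(i) The set $\{sd:\re s\geq0,\ s\neq0\}$ is a closed subcone of $\Gamma$. So for $|s|\geq L$, with $L$ large, we can define, using principal powers,
\begin{align*}
f_+(s)&=s^{-1}\cdot\Gw(sd+c), &&\re s\geq0,\\
f_-(s)&=(-s)^{-1}\cdot\Gw(-sd-c), &&\re s\leq0 .
\end{align*}
Both functions are $V_0+O(1/s)$. For large real $s$, $f_+$ is the left side of (\ref{eq:laplace}) by Lemma \ref{lem:match}. By Lemma \ref{lem:wkb}, as $s\to+\infty$ it satisfies (\ref{eq:formal}) to every order in $\hbar=1/s$. The differential of $Z$ at $V_0$ is invertible, so $f_+(s)\sim\sum V_ls^{-l}$.

Let $s=it$ with $t\geq L$, and let $x=sd+c$. Then $\re x_j=-t\im d_j+O(1)$, and Lemma \ref{lem:jump} gives
\begin{equation*}
f_+(s)-f_-(s)=(-s)^{-1}\cdot\big(\Gw(\iota(x))-\Gw(-x)\big).
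\end{equation*}
The map $t^{-1}\cdot\Gw$ is bounded on the unit ball around $-x$, uniformly in $t$. By Cauchy's estimates,
\begin{equation}\label{eq:small}
f_+(it)-f_-(it)=O(e^{-\beta|t|}).
\end{equation}
The same holds for $t\leq-L$, as we see on replacing $c$ by $-c$.

Let $f$ be equal to $f_\pm$ in $\pm\re s>0$, and define
\begin{equation}\label{eq:B}
\widetilde B(\xi)=\frac1{2\pi i}\oint_{|s|=L}f(s)e^{s\xi}ds+\frac1{2\pi}\int_{|t|\geq L}(f_+-f_-)(it)\,e^{it\xi}dt .
\end{equation}
By (\ref{eq:small}), $\widetilde B$ is holomorphic in $|\im\xi|<\beta$ and is $O(e^{L\xi})$ for $\xi>0$. Its Laplace transform at a point $p>L$ is obtained by replacing $e^{s\xi}$ with $(p-s)^{-1}$ in (\ref{eq:B}). Cauchy's formula for $f_\pm-V_0$ in the two regions $\{|s|>L,\ \pm\re s>0\}$ shows that the result is $f_+(p)-V_0$. By Watson's lemma, the Taylor series of $\widetilde B$ at $0$ is $B$.

(ii) We may assume that $\kappa'<L$. The extension of $s^{-1}\cdot G(sd+c)$ agrees with $f_+$ on the connected set $\{|s|\geq L,\ \re s>\kappa\}$. So in (\ref{eq:B}) we may replace the right half of the circle by the broken line through $-iL$, $\kappa'-iL$, $\kappa'+iL$, $iL$. The whole contour then lies in $\re s\leq\kappa'$, which gives the bound. Formula (\ref{eq:laplace}) extends by analyticity.

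(iii) This is the classical passage to a factorial series. Choose $\kappa<\kappa'<1$ and $\frac\pi2<\beta'<\min(\beta,\pi)$. The function $\phi(\tau)=B(-\log(1-\tau))$ is holomorphic for $|\arg(1-\tau)|\leq\beta'$, $\tau\neq1$. In this sector it is $O(|1-\tau|^{-\kappa'})$ as $\tau\to1$. By the transfer theorem of \cite{FO}, these two properties imply that its Taylor coefficients
\begin{equation*}
\phi_j=\frac1{j!}\sum_{l=0}^j\stir{j}{l}V_{l+1}
\end{equation*}
are $O(j^{\kappa'-1})$. Hence $\int_0^\infty e^{-\xi}B\,d\xi=\int_0^1\phi\,d\tau=\sum_j\phi_j/(j+1)$.
\end{proof}
\end{Thm}

\section{Poles of the Int\'egrale Tritronqu\'ee}

\begin{Thm}\label{thm:tri}
For $n,m\geq1$ let $(a_0,b_0)$ be the solution of the B-S-B system (\ref{eq:bsb}), and let $a_{2k}$ be as in Lemma \ref{lem:rational}. The series
\begin{equation*}
B_{n,m}(\xi)=\sum_{k\geq1}a_{2k}\frac{\xi^{2k-1}}{(2k-1)!}
\end{equation*}
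extends holomorphically to the strip $|\im\xi|<\pi(2\min(n,m)-1)$. On the positive axis it is $O(e^{\delta\xi})$ for every $\delta>0$. The poles of the tritronqu\'ee, each listed once, are
\begin{align*}
a_{n,m}&=a_0+\int_0^\infty e^{-\xi}B_{n,m}(\xi)\,d\xi\\
&=a_0+\sum_{j\geq1}\frac1{(j+1)!}\Big(\sum_{1\leq k\leq\frac{j+1}2}\stir{j}{2k-1}a_{2k}\Big).
\end{align*}
The same formulas with $b_{2k}$ in place of $a_{2k}$ give the Laurent coefficient $b$ at the pole.
\begin{proof}
Take $d=\big(i\pi(2n-1),i\pi(2m-1)\big)$ and $c=0$. Then $sd\in\bH^2$ whenever $\re s>0$. So Theorem \ref{thm:borel} applies with $\kappa=0$ and $\beta\geq\pi$. Put $s=1$ and use Corollary \ref{cor:tri}.
\end{proof}
\end{Thm}

\paragraph{Real Poles}

By Corollary \ref{cor:tri} the real poles are the numbers $a_{n,n}$. For them we follow the strategy that \cite{LMSW} applied to the levels of the quartic oscillator: we show that the jump (\ref{eq:small}) has a constant sign. The square-integrable function in the next proof is modelled on those attached to real projective structures in \cite{Fal,EFK}.

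\begin{Lem}\label{lem:pentagon}
For $x\in\bR^2$, the number $a(x)$ is real only if $x_1+x_2=0$.
\begin{proof}
Since $\overline{a(x)}=a(x^*)$, it suffices to prove that $a:\bR^2\to\bC$ is injective. This map is proper, by Theorem \ref{thm:graft} and Lemma \ref{lem:proper}. We show that it is a local diffeomorphism. It is then a covering of $\bC$, hence injective.

For real $x$ all $U_j$ are positive, so all $\sigma_k$ are imaginary. By the recurrence for $\psi_k$, the real function
\begin{equation*}
h=\re\big(\psi_k\overline{\psi_{k+1}}\big)
\end{equation*}
does not depend on $k$. It is not identically zero, because $\psi_k/\psi_{k+1}$ is not constant. It satisfies $\partial^2h=Vh$, where $\partial$ is the Wirtinger derivative in $\lambda$.

Let a dot denote the derivative along a non-zero vector of $\bR^2$, and suppose that $\dot a=0$. Since $G$ is locally biholomorphic near $\bR^2$, we have $\dot b\neq0$. In the sector $\frac{2\pi k}5\leq\arg\lambda\leq\frac{2\pi(k+1)}5$, the exponents of $\psi_k$ and $\psi_{k+1}$ in (\ref{eq:psik}) are opposite and do not involve $b$. Using Cauchy's estimates in $b$, we find that in every direction
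\begin{equation*}
h,\ \dot h=O(|\lambda|^{-3/2}),\qquad \partial h,\ \partial\dot h=O(1).
\end{equation*}
Now $\partial(h\,\partial\dot h-\dot h\,\partial h)=-28\,\dot b\,h^2$. Integrate this over the disc $|\lambda|<R$. The boundary term is $O(R^{-1/2})$, so $\dot b\iint_{\bC}h^2=0$. This is a contradiction.
\end{proof}
\end{Lem}

\begin{Thm}\label{thm:real}
Let $n=m\geq1$. There is a real continuous function $\rho$ without zeros on $(0,\infty)$ such that
\begin{equation*}
a_{n,n}=a_0+\int_0^\infty\frac{\rho(t)\,dt}{1+t^2},\qquad a_{2k}=(-1)^{k-1}\int_0^\infty t^{2k-2}\rho(t)\,dt\quad(k\geq1).
\end{equation*}
The series $\sum a_{2k}$ diverges, and $a_{n,n}$ lies strictly between any two of its consecutive partial sums. The diagonal Pad\'e approximants of $\sum a_{2k}\hbar^{2k}$ in the variable $\hbar^2$ converge at $\hbar=1$ to $a_{n,n}$.
\begin{proof}
Let $d=i\pi(2n-1)(1,1)$ and $f(s)=s^{-4/5}a(sd)$. This function is holomorphic in $\re s>0$ and continuous up to the boundary away from $0$. It is $O(|s|^{-4/5})$ at $0$ and tends to $a_0$ at infinity. Since $d^*=d$, we have $f(\bar s)=\overline{f(s)}$. Cauchy's formula in the variable $s^2\in\bC\setminus(-\infty,0]$ gives
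\begin{equation*}
f(s)=a_0+\int_0^\infty\frac{\rho(t)\,dt}{s^2+t^2},\qquad \rho(t)=-\frac{2t}\pi\im f(it).
\end{equation*}
By (\ref{eq:small}), $\rho$ decays exponentially. Expanding in $1/s$, we obtain the formula for $a_{2k}$.

Put $\tau=\pi(2n-1)t$. Then $itd=(-\tau,-\tau)$, and $G(itd)=\cR^3G(\mu(itd))$ by Theorem \ref{thm:graft}. The map $\cR^3$ multiplies $a$ by $e^{2\pi i/5}$. Therefore
\begin{equation*}
f(it)=t^{-4/5}\,a\big(-\tau+\log(1+e^{-\tau}),\ \tau\big).
\end{equation*}
This is not real, by Lemma \ref{lem:pentagon}. So $\rho$ has no zeros, and in particular $|a_{2k}|\to\infty$. The remainders
\begin{equation*}
a_{n,n}-\sum_{k=0}^Na_{2k}=(-1)^N\int_0^\infty\frac{t^{2N}\rho(t)}{1+t^2}\,dt
\end{equation*}
alternate in sign. Finally, the exponential decay of $\rho$ gives Carleman's condition $\sum|a_{2k}|^{-1/2k}=\infty$. Under this condition the Pad\'e approximants of a Stieltjes series converge to the Stieltjes integral \cite[Chapter 5]{BG}.
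\end{proof}
\end{Thm}

\begin{Rem*}
With the numerical values $a_0\cong-4.0874(n-\frac12)^{4/5}$ and $b_0\cong-0.1470(n-\frac12)^{6/5}$ of \cite{Ma}, one finds $a_2/a_0\cong0.0045(n-\frac12)^{-2}$. By Theorem \ref{thm:real}, this ratio bounds the relative error of the B-S-B value for every $n$. The first two real poles lie in the intervals with approximate end points $(-2.390,-2.348)$ and $(-5.665,-5.654)$.
\end{Rem*}

\section{Poles of an Arbitrary Transcendent}

Recall that the poles of a solution are listed by the labels (\ref{eq:labels}). All of these have $x\in\bH^2$, unless some $i\sigma_k$ is a positive number.

\begin{Thm}\label{thm:all}
Let $y$ be any solution of P-I. Let $a$ be a pole of $y$, with Laurent coefficient $b$ and label $(k,x)$.
\begin{itemize}
\item[(i)] For every purely imaginary $d\in\bH^2$, the Borel sum of $\widehat V_{d,x-d}$ exists and equals $\cR^{-k}(a,b)$. If $\im d_1,\im d_2>\frac\pi2$, it is also the sum of the convergent series (\ref{eq:factorial}).
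\item[(ii)] If $x\in\bH^2$ and $\im(x_1+x_2)>0.31$, the Borel sum of $\widehat V_{x,0}$ exists and equals $\cR^{-k}(a,b)$.
\item[(iii)] At most one pole of $y$ has $x\in\bH^2$ and $\im(x_1+x_2)\leq0.31$. There is no such pole if a Stokes multiplier of $y$ vanishes.
\item[(iv)] There is a solution with a pole for which $x\in\bH^2$ and the Borel integral of the first component of $\widehat V_{x,0}$ diverges.
\end{itemize}
\begin{proof}
By the definition of a label, $\cR^{-k}(a,b)=G(x)$.

(i) With $c=x-d$ we have $\im(sd+c)=\im x+(\re s-1)\im d$. By Lemma \ref{lem:domains}(i), Theorem \ref{thm:borel} applies with some $\kappa<1$. Put $s=1$.

(ii) By Lemma \ref{lem:domains}(ii), Theorem \ref{thm:borel} applies with $d=x$, $c=0$ and $\kappa<1$.

(iii) Suppose that there is such a pole. After applying a power of $\cR$, we may assume that $k=0$. We have $0<\arg F_l<\im x_l$ for $l=1,2,3$. So all five $u_j$ are defined, and no multiplier vanishes. Moreover $|\im u_j|\leq0.31$ and
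\begin{equation*}
\im u_1,\ \im u_2>0>\im u_0,\ \im u_4 .
\end{equation*}
Let $(3j,x')$ be any label of a pole of $y$ with weights at most $0.31$. Then $x'$ and $(u_{j+1},-u_j)$ have the same exponential and small imaginary parts, so they are equal. Hence $\im u_j\leq0\leq\im u_{j+1}$. This forces $j=0$ and $x'=x$.

(iv) Let $r$ be the real root of $r+r^3=1$, so that $0.68<r<0.69$. Put
\begin{equation*}
v_0=-1+\frac i{10},\qquad v_1=\log r-i\pi,\qquad x=\frac1{20}(2v_0,v_0)\in\bH^2 .
\end{equation*}
By Theorem \ref{thm:mas}, $(0,x)$ labels a pole of some solution.

Continue $G$ along the path $(2v,v)$, where $v$ runs over the segment $[v_0,v_1)$. On the segment $|e^v|<r$, so the path lies in $\cU$. Near $v_1$ we have $\im u_1<0$, $\im u_2<0$ and $\im u_4>0$. By Lemma \ref{lem:cont}, the continuation there equals $g_2$ or $g_3$. In both cases its label contains $\pm u_3$.

As $v\to v_1$ we have $F_3\to1-r-r^3=0$. Thus $\re u_3\to-\infty$, while the weights stay bounded. The potential tends to infinity by Theorem \ref{thm:graft}, and so does its first component, by Lemma \ref{lem:proper}.

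The path has the form $sx$ with $s=20v/v_0$. Its end points are $s=20$ and a point with
\begin{equation*}
\re s=\frac{20}{1.01}\Big(-\log r-\frac\pi{10}\Big)>1 .
\end{equation*}
So the closed segment lies in $\re s>1$. Suppose that the Borel integral of the first component converged at $s=1$. Then by (\ref{eq:laplace}) the function $a(sx)$ would extend holomorphically to $\re s>1$, and it would be bounded on the segment. This is a contradiction.
\end{proof}
\end{Thm}

\section{Concluding Remarks}

We have turned the B-S-B approximation into an identity that holds for every pole. With the choice $d=(i\pi,i\pi)$ in Theorem \ref{thm:all}(i), all poles of all solutions of P-I are given by convergent series built on a single elliptic curve, the real Boutroux curve.

The number of exceptional poles in Theorem \ref{thm:all} is optimal. We do not claim that the constant $0.31$ is optimal. We have also not obtained two-sided bounds like those of Theorem \ref{thm:real} for the non-real poles.

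Theorem \ref{thm:graft} and Lemma \ref{lem:wkb} have analogues for potentials of any degree, and we expect the same of Theorem \ref{thm:all}(i). Our proofs of Lemmas \ref{lem:cont} and \ref{lem:match}, however, use the combinatorics of the pentagon.

\appendix

\section{Appendix}\label{app:A}

Here we prove Lemma \ref{lem:cont}. Each $A_j$ is closed in $\cU$. On $N_j$, every $F_l$ that occurs in $u_j$ or $u_{j+1}$ has $|\arg F_l|<\frac\pi2$.

\begin{Lem}\label{lem:walls}
\begin{itemize}
\item[(i)] $A_j$ lies in the interior of $N_j$.
\item[(ii)] Let $x\in A_{l-1}\cup A_l$ and let $u_l(x)$ be real. Then $x\in A_{l-1}\cap A_l$ and $\mu(u_l,-u_{l-1})=(u_{l+1},-u_l)$.
\end{itemize}
\begin{proof}
(i) The set $N_0$ is open. On $A_1$ we have $\im x_1\leq0$, and on $A_4$ we have $\im x_2\leq0$.

On $A_2$ we have $\im x_1\leq\arg F_3<\frac\pi2$ and $\im x_2\leq-\arg F_1<\frac\pi2$. If $\im x_1>0$, then $\arg F_1>0$ and so $\im x_2<0$. Hence $\im x_3<\frac\pi2$ in all cases.

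On $A_3$ we have $\im x_3\leq\arg F_2<\frac\pi2$ and $\im x_1\geq\arg F_3>-\frac\pi2$. Suppose that $\im x_2=\frac\pi2$. Then $\im x_1<0$ and $0<\im x_3<\frac\pi2$. So $\arg F_3>0$, which contradicts $\im x_1\geq\arg F_3$.

(ii) We first check that $x\in N_{l-1}\cap N_l$. This is clear for $l=0,1$. We have $N_2\subset N_1\cap N_3$ and $N_3\subset N_4$, so three cases remain.
\begin{itemize}
\item If $x\in A_1$ and $u_2$ is real, then $\im x_1\leq0$ and $\im x_2=-\arg F_1<\frac\pi2$. So $x\in N_2$.
\item If $x\in A_3$ and $u_3$ is real, then $\im x_1=\arg F_3<\frac\pi2$. So $x\in N_2$.
\item If $x\in A_4$ and $u_4$ is real, then $\im x_3=\arg F_2<\frac\pi2$. So $x\in N_3$.
\end{itemize}
By (\ref{eq:pent}), $u_{l-1}+u_{l+1}$ is a logarithm of the positive number $1+e^{u_l}$. For $l=0,1,2,3,4$ this sum equals, respectively,
\begin{gather*}
u_0+\Log F_2,\qquad \Log F_1,\qquad \Log F_3,\\
u_3+\Log F_1+\Log F_2-\Log F_3,\qquad u_4+\Log F_3-\Log F_2 .
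\end{gather*}
Its imaginary part is less than $2\pi$ in modulus, hence zero. So $u_{l-1}+u_{l+1}$ is the real logarithm of $1+e^{u_l}$, and both assertions follow.
\end{proof}
\end{Lem}

We can now prove Lemma \ref{lem:cont}. Let
\begin{equation*}
\mathcal Z=\{(x,V)\in\cU\times\bC^2:\ X(V)=e^x\},
\end{equation*}
and let $\Sigma\subset\mathcal Z$ be the union of the graphs of the five maps $g_j$. The projection $\mathcal Z\to\cU$ is locally biholomorphic. Its restriction to $\Sigma$ is proper, because the $g_j$ are continuous on closed subsets of $\cU$.

We claim that $\Sigma$ is open in $\mathcal Z$. Let $(x^n,V^n)\in\mathcal Z$ converge to $(x,g_j(x))$. By Theorem \ref{thm:graft}, along a subsequence we have $V^n=G_{3l}(\eta^n)$ with $l$ fixed and $\eta^n\to\eta$, where $(3l,\eta)$ is a label of $g_j(x)$. All labels of $g_j(x)$ are obtained from the given one by successive identifications. So Lemma \ref{lem:walls}(ii) gives $x\in A_l$ and $\eta=(u_{l+1},-u_l)(x)$.

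By Lemma \ref{lem:walls}(i), $x^n\in N_l$ for large $n$. The sequences $\eta^n$ and $(u_{l+1},-u_l)(x^n)$ have the same exponentials and the same limit, so they eventually coincide. Thus $(x^n,V^n)\in\Sigma$ for large $n$ in the subsequence, and the claim follows.

Hence $\Sigma\to\cU$ is a proper local homeomorphism. Such a map lifts every path from any given initial point. Since $\Sigma$ contains the graph of $G$, Lemma \ref{lem:cont} is proved.

\section{Appendix}\label{app:B}

Here we prove Lemma \ref{lem:wkb}. We work with the equation $\psi''=s^2V\psi$. Since $|\arg s|<\frac\pi2$, the rescaled solution $\psi_p$ decays in the direction $\frac{2\pi p}5$.

Let $D_p$ be the open set swept by the anti-Stokes lines that come from infinity in this direction, each stopped if it meets a root. It consists of the strips and half-planes with an end at $p$, together with the lines separating them. On $D_p$ choose $\sqrt V$ so that $\sqrt V\,d\lambda>0$ in the direction away from that end.

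The function $\re(s\int\sqrt V)$ increases along these lines. The Liouville-Green theorem with error bounds \cite[Chapter 10]{Olv} therefore gives, to all orders in $1/s$,
\begin{equation}\label{eq:riccati}
R_p:=\frac{\psi_p'}{\psi_p}\sim P-\frac{P'}{2P},
\end{equation}
uniformly on compact subsets of $D_p$. The same lines serve for all nearby potentials, because along them the ratio of the two square roots is uniformly close to $1$. So (\ref{eq:riccati}) is locally uniform in $V$.

Let $(p,q,r,t)$ be a quadrilateral of $\Delta_0$ with diagonal $(p,r)$. Choose points $\lambda_{pq},\lambda_{qr},\lambda_{rt},\lambda_{tp}$ in the four regions that correspond to its sides. Join them cyclically by arcs in $D_q,D_r,D_t,D_p$. This gives a loop $\gamma$ around the two roots of the quadrilateral.

Continue along $\gamma$ the branch of $\sqrt V$ chosen on $D_q$. It agrees with the branch on $D_t$ and is opposite to the branches on $D_r$ and $D_p$. The arc in $D_r$ crosses the strip $(p,r)$ from right to left with respect to the direction in which $\sqrt V\,d\lambda>0$. So does the arc in $D_p$. Hence $\im\oint_\gamma\sqrt V\,d\lambda>0$, and $\gamma$ is the cycle $\gamma_j$ of this strip.

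We evaluate each Wronskian at the corresponding point, for example $W_{pq}=\psi_p\psi_q(R_q-R_p)$ at $\lambda_{pq}$. The cross ratio (\ref{eq:cross}) then involves only the values of the functions $R_l$ at the four points and the exponentials of their integrals over the four arcs. By (\ref{eq:riccati}), its expansion may be computed from the formal solutions
\begin{equation*}
\psi_q,\ \psi_t=P^{-1/2}e^{\int P},\qquad \psi_r,\ \psi_p=P^{-1/2}e^{-\int P},
\end{equation*}
continued along $\gamma$ from $\lambda_{pq}$. After one turn around two simple roots, $P^{-1/2}$ changes sign. Therefore
\begin{equation*}
W_{qr}=W_{tp}=-2,\qquad W_{rt}=2,\qquad W_{pq}=-2\,e^{-\oint_\gamma P}.
\end{equation*}
The cross ratio is thus $\exp\oint_\gamma P\,d\lambda$ to all orders, which is the statement of Lemma \ref{lem:wkb}.

\end{document}
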